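\documentclass[showpacs,preprintnumbers,amsmath,amssymb]{revtex4}

\begin{document}

\title{Cubic Height Growth in $q$-Painlev\'e Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every solution of the first $q$-Painlev\'e equation over a number field, the logarithmic height of the $n$th iterate is shown to be $\kappa n^3+O(n^2)$ with an explicit $\kappa$. This constant is positive for every rational solution when $q\ne\pm1$ is rational. An exact cubic law is also proved for all solutions of a family of bilinear equations of arbitrarily high order. For the sixth $q$-Painlev\'e equation we prove a cubic upper bound that is uniform in the data and whose leading constant is optimal.
\end{abstract}

\maketitle

Integrable discrete equations tend to produce iterates of low complexity. Complexity has been measured by degrees \cite{degree}, by the Nevanlinna characteristic \cite{ahh}, and by heights \cite{abarenkova}. Halburd \cite{halburd} called an equation {\em Diophantine integrable} when the logarithmic heights of its iterates are bounded by a power of $n$. He proved that, for solutions whose logarithmic heights outgrow $\log n$, this forces $\deg R\le2$ in $y_{n+1}+y_{n-1}=R(n,y_n)$ and in $y_{n+1}y_{n-1}=R(n,y_n)$. For the discrete Painlev\'e equations themselves, including $qP_{V\!I}$, his evidence of polynomial growth was numerical.

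The necessary conditions were later refined far enough to single out particular discrete Painlev\'e equations \cite{alghassani}. General upper bounds for heights along orbits of rational maps are given in \cite{upper}, and further computations are reported in \cite{kanki}. Closest to the present work is Hone's observation \cite{hone} that a particular tau function of $qP_I$ is a polynomial in $q$ with positive coefficients and cubically growing degree. A degree in $q$ does not determine the height at a given value of $q$, since there may be cancellation at any place. We know of no published determination of the order of growth for all solutions of a $q$-Painlev\'e equation when $q$ is not a root of unity.

In this letter we find both the order and the leading constant for every solution of $qP_I$, and we extend part of the result to higher order and to $qP_{V\!I}$. Upper bounds come from Speyer's solution of the octahedron recurrence \cite{speyer}. Lower bounds come from a maximum principle, applied at each place in turn.

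Let $K$ be a number field. For each place $v$, let $|\cdot|_v$ extend the usual real or $\ell$-adic absolute value, and put $d_v=[K_v:{\mathbb Q}_v]/[K:{\mathbb Q}]$. The product formula says that $\sum_v d_v\log|x|_v=0$ for $x\in K^*$. The logarithmic height is
$$
h(x_1,\ldots,x_r)=\sum_v d_v\log\max\{1,|x_1|_v,\ldots,|x_r|_v\}.
$$
For one rational number it is the height used in \cite{halburd}. We fix $t,q\in K^*$ and write $t_n=tq^n$. All iterates are taken to be finite and non-zero. Unless stated otherwise, implied constants may depend on the solution but not on $n$.

Our first equation is $qP_I$, which has surface type $A_7^{(1)}$ \cite{qpi}:
\begin{equation}
\label{qpi}
y_{n+1}y_{n-1}=\frac{y_n+t_n}{y_n^2},\qquad n\ge2.
\end{equation}

\medskip\noindent
{\bf (A)} {\em Let $y_n\in K^*$ be any solution of \eqref{qpi}. Let $\Sigma$ be the set of places $v$ such that $|q|_v<1$ and $y_n/t_n\to-1$ in $K_v$. Then}
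\begin{equation}
\label{main}
h(y_n)=\kappa n^3+O(n^2),\qquad
\kappa=\frac{h(q)}{12}-\frac13\sum_{v\in\Sigma}d_v\log\frac1{|q|_v}.
\end{equation}
{\em If $q\ne\pm1$ is rational and $4$ does not divide $[K:{\mathbb Q}]$, then $\kappa>0$.}
\medskip

Over $\mathbb Q$ with $q\neq\pm1$, therefore, $\log h(y_n)/\log n\to3$ for every solution. Since heights are non-negative, $\kappa\ge0$, and so
\begin{equation}
\label{quarter}
\sum_{v\in\Sigma}d_v\log\frac1{|q|_v}\le\frac14h(q)=\frac14\sum_{|q|_v<1}d_v\log\frac1{|q|_v}.
\end{equation}
Suppose that $K={\mathbb Q}$ and that $q$ is a prime power or the reciprocal of an integer greater than one. Only one place has $|q|_v<1$, so $\Sigma$ is empty, and every solution satisfies $h(y_n)=h(q)n^3/12+O(n^2)$.

Complex solutions with $y_n/t_n\to-1$ are Joshi's unstable {\em quicksilver} solutions \cite{joshi}. Inequality \eqref{quarter} is an irrationality statement about them. If $t$ is rational and $1/q\ge2$ is an integer, then two consecutive terms of such a solution, taken beyond its last zero or pole, never lie in a number field of degree less than four. This use of the product formula is in the spirit of B\'ezivin's method \cite{bezivin}.

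Equation \eqref{qpi} is the first member of a family. For coprime integers $p>k\ge1$, consider
\begin{equation}
\label{tau}
\tau_{n+p}\tau_{n-p}=\tau_{n+k}\tau_{n-k}+t_n\tau_n^2,\qquad n\ge p.
\end{equation}
Such deformations of the Gale--Robinson recurrences arise from cluster algebras and cluster Toda chains \cite{cluster}. The ratios $y_n=\tau_{n+1}\tau_{n-1}/\tau_n^2$ satisfy the equation of order $2p-2$
\begin{equation}
\label{higher}
\prod_{|i|<p}y_{n+i}^{\,p-|i|}=\prod_{|i|<k}y_{n+i}^{\,k-|i|}+t_n .
\end{equation}
For $(p,k)=(2,1)$ this is \eqref{qpi}. Every solution of \eqref{higher} arises in this way, with $\tau_0=\tau_1=1$.

\medskip\noindent
{\bf (B)} {\em Every solution $\tau_n\in K^*$ of \eqref{tau} satisfies}
\begin{equation}
\label{mainB}
h(\tau_n,\ldots,\tau_{n+p-1})=\frac{h(q)}{6p^2}\,n^3+O(n^2),\qquad
h(y_n)\le\frac{h(q)}{3p^2}\,n^3+O(n^2).
\end{equation}
{\em Suppose also that at each place with $|q|_v<1$ one of the following holds: (i) $v$ is real and $t,q,y_1,\ldots,y_{2p-2}$ are positive in $K_v$; (ii) $v$ is finite, $y_1,\ldots,y_{2p-2}$ are units at $v$, and $|t_p|_v<1$. Then}
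\begin{equation}
\label{lowerB}
h(y_{n-p+1},\ldots,y_{n+p-1})\ge\frac{h(q)}{3p^4}\,n^3-O(n^2).
\end{equation}
\medskip

For instance, when $t>0$ is rational and $1/q\ge2$ is an integer, every positive rational solution of \eqref{higher} has exactly cubic growth.

Next we take the Jimbo--Sakai system $qP_{V\!I}$ \cite{jimbo} in the notation of \cite{halburd},
\begin{equation}
\label{qpvi}
\frac{f_nf_{n+1}}{cd}=\frac{(g_{n+1}-\alpha q^{n+1})(g_{n+1}-\beta q^{n+1})}{(g_{n+1}-\gamma)(g_{n+1}-\delta)},\qquad
\frac{g_ng_{n+1}}{\gamma\delta}=\frac{(f_n-aq^n)(f_n-bq^n)}{(f_n-c)(f_n-d)},
\end{equation}
with non-zero algebraic parameters and $q=ab\gamma\delta/(\alpha\beta cd)$. The constraint is printed differently in the arXiv version of \cite{halburd}, but the integrable example computed there satisfies the one given here.

\medskip\noindent
{\bf (C)} {\em Let $h_0$ be the sum of the heights of $f_0$, $g_0$ and the eight parameters. There is an absolute constant $C$ such that, for $n\ge1$ and as long as the iterates remain finite and non-zero,}
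\begin{equation}
\label{mainC}
h(f_n),\ h(g_n)\ \le\ \tfrac23\,h(q)\,n^3+C(1+h_0)\,n^2 .
\end{equation}
{\em No such bound holds with $2/3$ replaced by a smaller number.}
\medskip

We begin the proofs with the upper bounds. The octahedron recurrence is
\begin{eqnarray}
F(m+1,i,j)F(m-1,i,j)&=&E_1(i+m,j)E_2(i-m,j)\,F(m,i,j+1)F(m,i,j-1)\nonumber\\
&&+\,E_3(i,j+m)E_4(i,j-m)\,F(m,i+1,j)F(m,i-1,j),\label{oct}
\end{eqnarray}
where $m+i+j$ is odd and the $E$'s are arbitrary coefficients. Initial values are given on a surface $m=\eta(i,j)$. It is required that $\eta\equiv i+j\pmod 2$, that $\eta$ changes by $\pm1$ between adjacent points, and that $\eta+|i|+|j|\to\infty$ as $|i|+|j|\to\infty$.

Speyer's main theorem \cite{speyer} states that $F(m,i,j)$ is a sum of Laurent monomials with coefficient one, indexed by the perfect matchings of a planar graph. In each monomial the initial values have exponents between $-1$ and $3$, and the $E$'s have exponents $0$ or $1$. These variables label the faces of the graph (including those along its boundary) and some of its edges. The interior faces correspond to the points $(i',j')$ with $\eta(i',j')<m-|i'-i|-|j'-j|$, and each has at most eight edges.

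In our applications $i$ and $j$ are bounded and there are $O(m^2)$ such points. The initial values lie in a fixed finite set $\Omega$, and each $E$ is an element of $\Omega$ times a power of $q$, possibly fractional. Hence
\begin{equation}
\label{sum}
F(m,i,j)\ \mbox{ is a sum of }\ \exp O(m^2)\ \mbox{ terms }\ \omega_1^{\pm1}\cdots\omega_N^{\pm1}\,q^e,\qquad \omega_l\in\Omega,\quad N=O(m^2).
\end{equation}

To find the range of $e$, drop the factors from $\Omega$ in the $E$'s and put $q=\Lambda^{\pm1}$. Give the initial values the form $\Lambda^{D}$ with bounded real exponents $D$, and let $\Lambda\to+\infty$. All terms are positive. So $D(m,i,j)=\lim\log F/\log\Lambda$ satisfies the max-plus version of \eqref{oct}, which determines it from its initial values, and $D=\max(\pm e)+O(m^2)$. Thus any one solution of the max-plus recurrence with bounded initial values gives the extreme exponent, up to $O(m^2)$.

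For equation \eqref{tau}, put $F(m,i,j)=\tau_{pm+kj}$ and define $\eta$ by its parity and by $0\le p\eta+kj<2p$. Take
$$
E_1=E_2=1,\qquad E_3(i,l)=tq^{(k+p)l/2},\qquad E_4(i,l)=q^{(k-p)l/2}.
$$
The conditions on $\eta$ and the count of faces hold because $k<p$. Every large $n$ is $pm+kj$ for some $0\le j<p$, and $i\in\{0,1\}$ fixes the parity. The max-plus recurrence is
$$
D_{n+p}+D_{n-p}=\max\{D_{n+k}+D_{n-k},\ 2D_n\pm n\}.
$$
It is solved by $D_n=n^3/(6p^2)$ for the upper sign and by $D_n=0$ for the lower sign. Therefore $-O(n^2)\le e\le n^3/(6p^2)+O(n^2)$.

Let $S$ be the finite set consisting of the infinite places and the places at which one of $t,q,\tau_0,\ldots,\tau_{2p-1}$ is not a unit. Write
$$
T_n=\log|\tau_n|_v,\qquad G_v(n)=\frac{n^3}{6p^2}\log\max\{1,|q|_v\},\qquad\mbox{so that}\quad \sum_vd_vG_v(n)=\frac{h(q)}{6p^2}\,n^3 .
$$
From \eqref{sum} we obtain
\begin{equation}
\label{upper}
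T_n\le G_v(n)+O(n^2)\quad(v\in S),\qquad T_n\le0\quad(v\notin S).
\end{equation}

Now we turn to lower bounds. Outside $S$ they are immediate, by an argument like the usual coprimality proof for Somos sequences \cite{gale}. If $n\ge p$ and $\tau_n$ is a unit, then \eqref{tau} and \eqref{upper} show that $\tau_{n+k}$ or $\tau_{n+p}$ is a unit. Hence
\begin{equation}
\label{good}
\max_{0\le j<p}T_{n+j}=0\qquad(v\notin S).
\end{equation}

Inside $S$ we use a maximum principle. Fix $A>0$ and an integer $R\ge1$. Call $n$ a {\em peak} of a real sequence $z$ if there is a real $\sigma$ with
$$
z_{n+j}\le z_n+\sigma j-Aj^2\qquad(|j|\le R).
$$
{\em If $z$ has only finitely many peaks, then $\max_{0\le j<R}z_{n+j}\ge-O(n^2)$.}

To see this, take $n_0\ge R$ beyond the last peak. Choose $B$ so large that $\tilde z_n=z_n+An^2+Bn$ is at least as large at $n_0$ as at the $R$ preceding indices. Suppose that some $n\ge n_0$ has this property. If $\tilde z_{n+j}\le\tilde z_n$ also held for $1\le j\le R$, then $n$ would be a peak with $\sigma=-2An-B$. So there is a least $j\in\{1,\ldots,R\}$ with $\tilde z_{n+j}>\tilde z_n$, and $n+j$ has the same property. We obtain a sequence of indices, with gaps at most $R$, along which $\tilde z\ge\tilde z_{n_0}$. This proves the principle.

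Let $|q|_v\ge1$, and take $z_n=T_n-G_v(n)$ and $R=p$. At a peak,
$$
|\tau_{n+j}\tau_{n-j}/\tau_n^2|_v\le\exp(-2A)\,|q|_v^n\qquad(1\le j\le p).
$$
Equation \eqref{tau} then gives $|t|_v\le2\exp(-2A)$, which is false for large $A$. So there are no peaks with $n\ge p$, and
\begin{equation}
\label{lower}
\max_{0\le j<p}T_{n+j}\ge G_v(n)-O(n^2).
\end{equation}

We can now prove (B). The first height in \eqref{mainB} is $\sum_vd_v\max\{0,T_n,\ldots,T_{n+p-1}\}$. By \eqref{upper} and \eqref{lower}, the maximum is $G_v(n)+O(n^2)$ for $v\in S$; at places with $|q|_v<1$ only \eqref{upper} is needed. It is zero for $v\notin S$. This gives the first formula. The second follows from \eqref{upper}, because the product formula gives
\begin{equation}
\label{hy}
h(y_n)=\sum_vd_v\max\{2T_n,\ T_{n+1}+T_{n-1}\}.
\end{equation}

Under (i) or (ii), inequality \eqref{lower} also holds where $|q|_v<1$. In case (i) all $y_n$ are positive, so $T_{n+p}-T_{n-k}\ge T_{n+k}-T_{n-p}$. The differences $T_{n+p+k}-T_n$ are therefore bounded below, and $T_n\ge-O(n)$. In case (ii), equation \eqref{higher} shows that all $y_n$ are units, so $T_n$ is affine in $n$.

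Hence each of the intervals $[n-p,n-1]$ and $[n+1,n+p]$ contains an index at which $T\ge G_v(n)-O(n^2)$. The second difference of $T$ at $j$ is $\log|y_j|_v$. Comparison with the chord joining the two indices gives
$$
T_n\ge G_v(n)-O(n^2)-\frac{p^2}{2}\log\max_{|i|<p}\{1,|y_{n+i}|_v\}.
$$
By \eqref{good}, the error term is absent for $v\notin S$. Summing over $v$ and using $\sum_vd_vT_n=0$ yields \eqref{lowerB}.

To prove (A) we must treat every solution at a place with $|q|_v<1$. Let $(p,k)=(2,1)$, fix such a place, finite or infinite, and drop the subscript $v$. Put $u_j=\tau_{n+j}/\tau_n$ and $X=1-u_3u_{-3}$. Equation \eqref{tau} at $n-1,\ldots,n+4$ reads
\begin{equation}
\label{local}
\begin{array}{lll}
u_{-2}=u_{-3}u_1-q^{-1}t_nu_{-1}^2,\quad& u_2u_{-2}=u_1u_{-1}+t_n,\quad& u_2=u_3u_{-1}-qt_nu_1^2,\\[3pt]
u_4=u_3u_1+q^2t_nu_2^2,& u_5u_1=u_4u_2+q^3t_nu_3^2,\quad& u_6u_2=u_5u_3+q^4t_nu_4^2 .
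\end{array}
\end{equation}
Multiply the second equation by $qu_3^2$, and eliminate $u_{-2}$ and $u_{-1}$ using the first and third. The result is
$$
t_n(u_2^3+qu_3^2)=-u_1\left(qXu_2u_3+q^2t_nu_1^2u_3+2qt_n^2u_1u_2^2+q^2t_n^3u_1^3u_2\right).
$$
The last three equations in \eqref{local} now give
\begin{eqnarray*}
u_5&=&u_2\left[u_3(1-q^3X)-2q^3t_n^2u_1u_2-q^4t_n^3u_1^3\right]-q^4t_nu_1^2u_3,\\
u_6&=&u_3^2(1-q^3X)+2q^3(q^3-1)t_n^2u_1u_2u_3-q^4t_n^3u_1^3u_3+q^8t_n^3u_2^3 .
\end{eqnarray*}
Let a prime denote the shift $n\mapsto n+3$, so that $u_j'=u_{j+3}/u_3$ and $X'=1-u_6/u_3^2$. Then
\begin{eqnarray}
u_1'&=&u_1+q^2t_n\frac{u_2^2}{u_3},\qquad u_{-1}'=u_{-1}-qt_n\frac{u_1^2}{u_3},\qquad u_3'=u_3(1-X'),\nonumber\\
X'&=&q^3X-2q^3(q^3-1)t_n^2\frac{u_1u_2}{u_3}+q^4t_n^3\frac{u_1^3}{u_3}-q^8t_n^3\frac{u_2^3}{u_3^2}.\label{three}
\end{eqnarray}
These relations are homogeneous when $u_j$ has weight $j$. We may therefore estimate them using $\|u_j\|=\rho^{-j}|u_j|$ for any real $\rho>0$.

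Equations \eqref{three} provide a trapping region. Fix $\theta$ with $|q|^3<\theta<1$, and fix $0<\epsilon\le1/2$ with $(1+\epsilon)\theta<1$. Put $P=\prod_{l\ge1}(1-(1+\epsilon)\theta^l)^{-1}$. Suppose that, for some $n$ and $\rho$,
\begin{equation}
\label{trap}
\|u_{\pm1}\|\le\epsilon^{-5},\qquad\|u_3\|=1,\qquad|X|\le1+\epsilon .
\end{equation}
We claim that if $n$ exceeds a bound depending only on $t,q,\theta,\epsilon$, then after any number $l$ of shifts
$$
\|u_{\pm1}\|\le\epsilon^{-5}+1,\qquad P^{-1}\le\|u_3\|\le P,\qquad|X|\le(1+\epsilon)\theta^l .
$$
Indeed, while these bounds hold, $\|u_2\|$ is bounded by \eqref{local}. By \eqref{three}, the quantities $\|u_{\pm1}'-u_{\pm1}\|$ and $|X'-q^3X|$ at step $l$ are then at most $C_1|t_n||q|^{3l}$, with $C_1$ independent of $n$, $l$ and $\rho$. Take $n$ so large that $C_1|t_n|\le\theta-|q|^3$. The changes in $u_{\pm1}$ then sum to at most one, and $|X'|\le(1+\epsilon)\theta^{l+1}$. The bounds on $u_3$ follow from $u_3'=u_3(1-X')$, and the claim follows by induction. In particular, \eqref{trap} implies that $T_{n+3l}=O(l)$.

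Now consider peaks of $T$ with $R=3$ and $A=\log(1/\epsilon)$. At a peak there is a $\rho>0$ with $|u_j|\le\rho^j\epsilon^{j^2}$ for $|j|\le3$. Let $n$ be a large peak, so that in particular $|t_n|\le\epsilon^{15}$.

If $|u_3|\ge\epsilon^{13}|u_1|^3$, then \eqref{trap} holds with $\rho$ replaced by $|u_3|^{1/3}$. This is because $|u_{-1}||u_3|^{1/3}\le\epsilon^4$ and $|u_3u_{-3}|\le\epsilon^{18}$.

If instead $|u_3|<\epsilon^{13}|u_1|^3$, we use $|u_1|\le\rho\epsilon$ together with the third and fourth equations of \eqref{local} to obtain
$$
|u_{-2}|\le\epsilon^6|u_1|^{-2},\qquad|u_{-1}|\le\epsilon^2|u_1|^{-1},\qquad|u_2|\le2\epsilon^{15}|u_1|^2,\qquad|u_4|\le\epsilon^{12}|u_1|^4 .
$$
Thus $|u_{1+j}/u_1|\le(\epsilon|u_1|)^j\epsilon^{j^2}$ for $|j|\le3$. In other words, $n+1$ is a peak.

It follows that either there are finitely many peaks, or the solution is trapped, or all large $n$ are peaks. In the first two cases, the maximum principle or the trapping estimate gives
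\begin{equation}
\label{three-window}
\max\{T_n,T_{n+1},T_{n+2}\}\ge-O(n^2).
\end{equation}
Equation \eqref{tau} at $n+2$ gives $|t_{n+2}||\tau_{n+2}|^2\le|\tau_{n+4}\tau_n|+|\tau_{n+3}\tau_{n+1}|$. With \eqref{upper}, this yields $2T_{n+2}\le\max\{T_n,T_{n+1}\}+O(n^2)$. So \eqref{three-window} improves to $\max\{T_n,T_{n+1}\}\ge-O(n^2)$, which is \eqref{lower}.

In the third case $|y_n|=|u_1u_{-1}|\le\epsilon^2$ for all large $n$. Write \eqref{qpi} as $y_n(y_{n+1}y_ny_{n-1}-1)=t_n$. This shows first that $y_n=O(|t_n|)$ and then that $y_n/t_n\to-1$, so $v\in\Sigma$. Conversely, if $v\in\Sigma$, then $T$ has second difference $n\log|q|+O(1)$, and so
\begin{equation}
\label{captured}
T_n=\tfrac16n^3\log|q|_v+O(n^2).
\end{equation}
This is incompatible with \eqref{three-window}. The third case therefore occurs exactly when $v\in\Sigma$.

We now add the local contributions to \eqref{hy}. For $v\in S\setminus\Sigma$, inequality \eqref{lower} holds with $p=2$. So either $T_n$, or each of $T_{n-1}$ and $T_{n+1}$, is at least $G_v(n)-O(n^2)$. Together with \eqref{upper}, this shows that the maximum in \eqref{hy} is $2G_v(n)+O(n^2)$. For $v\notin S$ the same argument, using \eqref{good}, shows that it is zero. For $v\in\Sigma$ we have $G_v=0$, and by \eqref{captured} the maximum is $\frac13n^3\log|q|_v+O(n^2)$. The sum is \eqref{main}.

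It remains to prove positivity when $q\neq\pm1$ is rational. In this case
$$
3\kappa=\sum_{|q|_\ell<1}\Big(\frac14-e_\ell\Big)\log\frac1{|q|_\ell},\qquad e_\ell=\sum_{v\in\Sigma,\ v|\ell}d_v,
$$
where $\ell$ runs over places of $\mathbb Q$. The numbers $1/|q|_\ell$ in this sum are multiplicatively independent. Those from finite places are powers of the distinct primes in the numerator of $q$, and the one from $\ell=\infty$, if present, involves a prime of the denominator. Each $e_\ell$ is an integer multiple of $1/[K:{\mathbb Q}]$, so none equals $1/4$ when $4$ does not divide $[K:{\mathbb Q}]$. Hence $\kappa\ne0$. As $\kappa\ge0$, the proof of (A) is complete.

Finally we prove (C), enlarging $K$ to contain the roots that we need. Put $g_n=\sqrt{\gamma\delta}\,x_{2n}$ and $f_n=\sqrt{cd}\,x_{2n+1}$. By the constraint on $q$, the system \eqref{qpvi} becomes
\begin{equation}
\label{x}
x_{m+1}x_{m-1}=\frac{(x_m-s_m\lambda_m)(x_m-s_m/\lambda_m)}{(x_m-\zeta_m)(x_m-1/\zeta_m)},\qquad s_m=sq^{m/2},
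\end{equation}
where $s^2=ab/(qcd)$, and $\lambda_m$ and $\zeta_m$ have period two. Choose $\mu,\nu,\phi_i$ with $\mu\nu=\lambda_0$, $\mu/\nu=\lambda_1$ and $\phi_i^2=-\zeta_i$, where $\phi_i$ also has period two. For odd $l$ let $\chi(l)=(-1)^{(l-1)/2}$. In \eqref{oct} take
$$
E_1(l,j)=-sq^{l/4}\mu^{\chi(l+j)},\qquad E_2(l,j)=q^{-l/4}\nu^{\chi(l+j)}\qquad(j\mbox{ even}),
$$
with $E_1=E_2=1$ for odd $j$, and take
$$
E_3(i,l)=\phi_i^{\chi(i+l)},\qquad E_4(i,l)=\phi_i^{-\chi(i-l)}.
$$
Write $\chi=\chi(m+i+j)$. The two coefficients $(E_1E_2,E_3E_4)$ in \eqref{oct} are then $(-s_m\lambda_m^{\chi},1)$ for even $j$ and $(1,-\zeta_m^{\chi})$ for odd $j$.

These coefficients are invariant under $(i,j)\mapsto(i+2,j\pm2)$. With invariant initial values on the levels $m=0,1$, there are four classes of values of $F$ on each level. Let $U_m$ be the product of the two with $j$ even, and $W_m$ the product of the two with $j$ odd. Since $\chi$ changes sign under $i\mapsto i+2$, equation \eqref{oct} gives
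\begin{equation}
\label{UW}
U_{m+1}U_{m-1}=(U_m-s_m\lambda_mW_m)(U_m-s_mW_m/\lambda_m),\qquad
W_{m+1}W_{m-1}=(U_m-\zeta_mW_m)(U_m-W_m/\zeta_m).
\end{equation}
On each level $m=0,1$, set one class with $j$ even equal to $x_m$ and the other three equal to one. Then $x_m=U_m/W_m$ for all $m$.

For exponents $D^{\rm ev}_m$ and $D^{\rm od}_m$ that depend only on $m$ and the parity of $j$, the max-plus recurrence is
$$
D^{\rm ev}_{m+1}+D^{\rm ev}_{m-1}=\max\{2D^{\rm ev}_m,\ 2D^{\rm od}_m\pm m/2\},\qquad
D^{\rm od}_{m+1}+D^{\rm od}_{m-1}=\max\{2D^{\rm ev}_m,\ 2D^{\rm od}_m\}.
$$
For the upper sign it is solved by $D^{\rm od}_m=m^3/24$ and $D^{\rm ev}_m=m^3/24+m/8$. For the lower sign it is solved by $D^{\rm od}_m=0$ and $D^{\rm ev}_m=-m/8$. So in both $U_m$ and $W_m$ the greatest exponent of $q$ is $m^3/12+O(m^2)$ and the least is $O(m^2)$. The implied constants here and in \eqref{sum} are absolute, and $q$ and the elements of $\Omega$ have height $O(h_0)$. Hence
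$$
h(x_m)=\sum_vd_v\log\max\{|U_m|_v,|W_m|_v\}\le\tfrac1{12}h(q)\,m^3+O\big((1+h_0)m^2\big).
$$
Taking $m=2n$ and $m=2n+1$ gives \eqref{mainC}.

To see that $2/3$ is optimal, treat $s,\lambda_i,\zeta_i,x_0,x_1$ as indeterminates, and regard $U_m$ and $W_m$ as Laurent polynomials in $r=q^{1/2}$. The signs in the coefficients can be absorbed into $s$ and $\zeta_i$, so the extreme terms do not cancel. Thus $W_m$ has $m^3/6+O(m^2)$ non-zero roots, counted with multiplicity.

No such root $r_0$ is a root of $U_m$. If $r_0$ is transcendental over ${\mathbb Q}(s,\lambda_i,\zeta_i)$, then at each step the two quadratic forms in \eqref{UW} have no common zero, so $(U_m,W_m)\ne(0,0)$ by induction. If $r_0$ is algebraic over that field, then every step of \eqref{x} is still birational at $r=r_0$. Each $x_m$ is then a non-constant function of $(x_0,x_1)$, and no factor in \eqref{UW} vanishes.

So $x_m$ has degree $m^3/6+O(m^2)$ in $r$. Fix $m$, give the indeterminates sufficiently general rational values, and let $r$ run through rationals of large height. Then $h(x_m)/h(q)$ tends to $m^3/12+O(m^2)$, while $\limsup h_0/h(q)$ is bounded by an absolute constant. For large $m$ this contradicts \eqref{mainC} with any leading constant below $2/3$, which completes the proof of (C).

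Three questions are not settled here. We have no lower bound for an individual solution of $qP_{V\!I}$, because \eqref{good} can fail at the primes modulo which the two quadratic forms in \eqref{UW} acquire a common zero. For $p>2$ we have not removed hypotheses (i) and (ii) from \eqref{lowerB}. Lastly, although \eqref{main} holds over every number field, we cannot exclude equality in \eqref{quarter} when $q$ is irrational or $4$ divides $[K:{\mathbb Q}]$.

\end{document}
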